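\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\P{\mathbb P_{\mathbb C}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Components of the discontinuity region]{The number of components of the discontinuity region for subgroups of $PSL(n+1,\mathbb C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discontinuity region of a discrete subgroup of $PSL(2,\C)$ has $0$, $1$, $2$ or infinitely many components. We show that in $\P^n$, $n\geq 2$, every number of components occurs, and every positive number occurs for complex hyperbolic groups. The components can all be invariant and have the same boundary. More generally, any action of a countable group on a non-empty countable set can be prescribed as the action on the components. The groups constructed are free of infinite rank. We also determine, for each possible Zariski closure, the finite numbers of components attained by strongly irreducible discrete subgroups of $PSL(3,\C)$.
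\end{abstract}

\maketitle

\section*{Introduction}

The theory of Kleinian groups starts with two counting theorems, valid for every discrete subgroup of $PSL(2,\C)$. The limit set has $0$, $1$, $2$ or infinitely many points, and its complement has $0$, $1$, $2$ or infinitely many components. Moreover, at most two components are invariant, see \cite{acc, mas}.

Barrera, Cano and Navarrete \cite{bcn3} found the counterpart of the first theorem for infinite discrete subgroups of $PSL(3,\C)$: the maximal number of lines in general position in the Kulkarni limit set $\Lambda(\Gamma)$ is $1$, $2$, $3$, $4$ or $\infty$. For the number $N(\Gamma)$ of components of the discontinuity region $\Omega(\Gamma)$, only particular families have been understood. The groups with four lines in general position have four components \cite{bcn2}. Cano, Parker and Seade \cite{cps} gave the first groups with three, the $\R$-Fuchsian lattices. Barrera, Montiel and Navarrete \cite{bmn} showed that lattices in $SO_+(1,m)$ give one or three components in $\P^n$, and pointed out that no general result was available. The examples in the plane suggest the list $0,1,2,3,4,\infty$. We show that there is no restriction at all.

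\begin{theorem}\label{t:main1}
Let $n\geq 2$ and $k\in\{1,2,\dots,\infty\}$. There is a discrete group $\Gamma\subset PU(1,n)$ such that $\Omega(\Gamma)\subset \P^n$ has exactly $k$ components. Each of them is $\Gamma$-invariant and has all of $\Lambda(\Gamma)$ as its boundary.
\end{theorem}

For $k\geq 3$ the components are thus Lakes of Wada. In the plane we can say exactly which geometries allow many components. A subgroup of $PSL(3,\C)$ is \emph{strongly irreducible} if no point and no line has a finite orbit. Zariski closures are taken over $\R$ unless stated otherwise.

\begin{theorem}\label{t:main2}
Let $\Gamma\subset PSL(3,\C)$ be discrete and strongly irreducible. The identity component of its Zariski closure is conjugate to one of the five groups below. In each case the finite values taken by $N(\Gamma)$ are exactly those listed.
\[
\begin{array}{c|c|c|c|c}
SO_+(1,2) & SO(3,\C) & PSL(3,\R) & PU(1,2) & PSL(3,\C)\\ \hline
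1,3 & 0,1,3 & 0,1,2,3 & \text{all } k\geq 1 & \text{all } k\geq 0
\end{array}
\]
\end{theorem}

Both results rest on the following realization theorem. Let $F_\infty$ be the free group on $a_1,a_2,\dots$. Every action of a countable group comes from an action of $F_\infty$.

\begin{theorem}\label{t:main3}
Let $n\geq2$, and let $F_\infty$ act on a non-empty, at most countable set $X$. There is an embedding of $F_\infty$ onto a discrete, purely loxodromic, Zariski dense subgroup $\Gamma$ of $PSL(n+1,\C)$ such that:
\begin{enumerate}
\item $\Omega(\Gamma)$ equals the equicontinuity set $Eq(\Gamma)$, and contains every invariant open set on which the action is properly discontinuous;
\item the set of components of $\Omega(\Gamma)$ is in equivariant bijection with $X$;
\item $\Lambda(\Gamma)$ is a union of hyperplanes, and is the boundary of every component of $\Omega(\Gamma)$.
\end{enumerate}
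The same holds with $PU(1,n)$ in place of $PSL(n+1,\C)$ if and only if $F_\infty$ fixes a point of $X$.
\end{theorem}

The groups in Theorems \ref{t:main1} and \ref{t:main3} are infinitely generated. The counting theorems recalled above do not assume finite generation, and we settle the problem in that generality. We do not know which values occur for finitely generated groups in the last two columns of Theorem \ref{t:main2}.

The proof follows the scheme of Wada's construction \cite{yon}: we alternately dig canals and add generators. The generators are added by ping-pong with proximal elements, as in \cite{tits, ben}. Infinitely generated Kleinian groups with two invariant components go back to Accola \cite{acc}, and Lakes of Wada were obtained for entire functions in \cite{mrw}. The difficulty here is that the limit set is made of entire hyperplanes, which must separate the canals and yet miss all their translates. We handle it with an equivariant version of the linearly convex hull of complex analysis, see \cite{aps}. Two facts make this possible when $n\geq2$. The complement of the hull is connected, and adding a generic arc enlarges the hull only by the orbit of that arc.

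Section \ref{s:prel} fixes the notation. Section \ref{s:hull} contains the inductive steps, and in Section \ref{s:limit} we pass to the limit and prove Theorems \ref{t:main1} and \ref{t:main3}. The restrictions in Theorem \ref{t:main2} are proved in Section \ref{s:count}, and the examples of Section \ref{s:ex} complete its proof.

\section{Preliminaries and Notations}\label{s:prel}

\subsection{Projective Geometry}
Throughout, $n\geq 2$. We use the standard norm on $\C^{n+1}$ and the distance $d([v],[v'])=|v\wedge v'|/(|v||v'|)$ on $\P^n$, and likewise on the space of hyperplanes. For $g\in SL(n+1,\C)$ put $\rho(g)=\|\wedge^2g\|/\|g\|^2\leq 1$. Then
\begin{equation}\label{e:lip}
\max\{\rho(g),\ d([gv],[gv'])\}\leq \frac{\|\wedge^2 g\|\,|v|\,|v'|}{|gv|\,|gv'|}.
\end{equation}

We treat two groups $G$ together. Each comes with a compact manifold $\HH$ of \emph{admissible} hyperplanes and an open set $M\subset\P^n$.
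\begin{itemize}
\item $G=SL(n+1,\C)$. Every hyperplane is admissible, and $M=\P^n$.
\item $G=SU(1,n)$, for the form $\langle z,z\rangle=2\operatorname{Re}(z_0\bar z_n)+\sum_{0<i<n}|z_i|^2$. The admissible hyperplanes are those tangent to the sphere $\langle z,z\rangle=0$, and $M=\{\langle z,z\rangle>0\}$ is the exterior of the closed ball.
\end{itemize}
In both cases $G$ is transitive on $M$ and on ordered pairs of distinct admissible hyperplanes. For $\ell\in\HH$ the set $\ell\cap M$ is connected and dense in $\ell$, and any two admissible hyperplanes meet in $M$. Let $\HH_p$ be the set of admissible hyperplanes through $p$. For $p\in M$ it is a copy of $\P^{n-1}$ in the first case and a sphere of dimension $2n-3$ in the second. If $G=SU(1,n)$ and $p$ is on the sphere, $\HH_p$ has a single element.

\subsection{Discontinuous Actions on $\P^n$}
Let $\Gamma$ be a discrete subgroup of $PSL(n+1,\C)$ or of $SL(n+1,\C)$. An element is \emph{loxodromic} if its lifts to $SL(n+1,\C)$ have an eigenvalue off the unit circle.

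We recall Kulkarni's definition \cite{kul}. Let $L_0$ be the closure of the set of points with infinite stabilizer. Let $L_1$ be the closure of the set of cluster points of orbits of points outside $L_0$. Let $L_2$ be the closure of the set of cluster points of orbits of compact sets disjoint from $L_0\cup L_1$. Then $\Lambda(\Gamma)=L_0\cup L_1\cup L_2$, and the action on $\Omega(\Gamma)=\P^n\setminus\Lambda(\Gamma)$ is properly discontinuous.

The set $Eq(\Gamma)$ is the largest open set on which $\Gamma$ is a normal family. Let $Lim(\Gamma)$ be the compact set of limits of matrices $g_j/\|g_j\|$, where the $g_j\in SL(n+1,\C)$ represent distinct elements of $\Gamma$. Kernels and images are regarded as projective subspaces.

\begin{theorem}[See \cite{bcn1, clu}]\label{t:eq}
For a discrete group $\Gamma$,
\[
Eq(\Gamma)=\P^n\setminus\bigcup_{T\in Lim(\Gamma)}Ker(T)\ \subset\ \Omega(\Gamma).
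\]
\end{theorem}

\begin{lemma}\label{l:montel}
Let $\Gamma$ be discrete and let $U$ be an invariant open set. If the hyperplanes disjoint from $U$ have no common point, then $U\subset Eq(\Gamma)$.
\end{lemma}
\begin{proof}
Let $T=\lim g_j/\|g_j\|$. Choose a linear form $f$ whose kernel misses $U$ and does not contain $Im(T)$. The hyperplanes $Ker(f g_j)$ miss the open set $U$. Hence so does their limit $Ker(fT)$, which contains $Ker(T)$.
\end{proof}

\subsection{Summable Groups}
\begin{definition}
A group $\Gamma\subset G$ is \emph{summable} if it is free of finite rank, possibly zero, and $\sum_{g\in\Gamma}\rho(g)<\infty$.
\end{definition}

Such a group is discrete, and every $T\in Lim(\Gamma)$ has rank one. Let $A(\Gamma)$ be the set of points $Im(T)$, and $K(\Gamma)$ the set of hyperplanes $Ker(T)$. Both are compact and invariant. If $T$ and $T'$ are limits obtained from $(g_j)$ and $(g_j^{-1})$, then $TT'=T'T=0$. So every hyperplane of $K(\Gamma)$ meets $A(\Gamma)$, and $A(\Gamma)\cap Eq(\Gamma)=\emptyset$. The action on $Eq(\Gamma)$ is free and proper. For a non-empty compact set $Q\subset Eq(\Gamma)$ we have
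\begin{equation}\label{e:closure}
\overline{\Gamma Q}=\Gamma Q\cup A(\Gamma).
\end{equation}

\begin{lemma}\label{l:small}
Let $\Gamma$ be summable and suppose that $\ell\in\HH$ misses $A(\Gamma)$. Then:
\begin{enumerate}
\item $K(\Gamma)$ is the set of limits of $g_j^{-1}\ell$ along sequences of distinct elements of $\Gamma$. In particular $K(\Gamma)\subset\HH$.
\item For every connected open set $U\subset\P^n$, the set $U\cap Eq(\Gamma)$ is connected and dense in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ell=Ker(f)$. For $T\in Lim(\Gamma)$ the form $fT$ is non-zero and has the same kernel as $T$. This gives (1). By compactness, it also shows that $|fg|/\|g\|$ is bounded below on $\Gamma$.

Consider the Cayley tree with edges $\{g,sg\}$, where $s$ or $s^{-1}$ belongs to a free basis. By the dual form of (\ref{e:lip}), the distance from $Ker(fg)$ to $Ker(fsg)$ is $O(\rho(g))$. Outside the ball of radius $m$ the tree has finitely many branches. The closures of their images under $g\mapsto Ker(fg)$ cover $K(\Gamma)$, and their diameters have sum $O(\sum_{|g|\geq m}\rho(g))$, which tends to $0$. Now the union of a family of hyperplanes of diameter at most $r$ is covered by $O(r^{2-2n})$ balls of radius $r$. Thus $\P^n\setminus Eq(\Gamma)$ has zero $(2n-1)$-dimensional Hausdorff measure. Its topological dimension is then at most $2n-2$, which implies (2), see \cite[Chapters IV and VII]{hw}.
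\end{proof}

\section{Labelled Hulls}\label{s:hull}

\begin{definition}
Let $\Gamma$ be summable and let $P\subset Eq(\Gamma)$ be compact and non-empty. A hyperplane is \emph{clear} if it is admissible and misses $\overline{\Gamma P}$. The \emph{hull} $H(\Gamma,P)$ is the complement in $\P^n$ of the union of the sets $\ell\cap M$ with $\ell$ clear.
\end{definition}

The clear hyperplanes form an invariant open subset of $\HH$. The hull is invariant, contains $\overline{\Gamma P}$ and $\P^n\setminus M$, and increases with $\Gamma$ and $P$.

\begin{lemma}\label{l:hull}
Suppose that $H=H(\Gamma,P)$ is not $\P^n$. Then:
\begin{enumerate}
\item $H$ is closed. If $Z$ is compact and disjoint from $H$, there is $\eta>0$ such that each point of $Z$ lies on an admissible hyperplane at distance greater than $\eta$ from $\overline{\Gamma P}$.
\item $\Int H\subset Eq(\Gamma)$.
\item $Eq(\Gamma)\setminus H$ is non-empty and connected.
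\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\in M$ lie on a clear hyperplane $\ell$. Every point near $p$ has the form $hp$ with $h\in G$ near the identity, so it lies on the admissible hyperplane $h\ell$, which is near $\ell$. This and compactness give (1).

An open set which meets a hyperplane of $K(\Gamma)$ also meets a translate of $\ell$, by Lemma \ref{l:small}(1). Hence it is not contained in $H$, which gives (2).

Finally, $\P^n\setminus H$ is a union of connected sets any two of which meet. It is therefore connected, and (3) follows from Lemma \ref{l:small}(2).
\end{proof}

A \emph{generic arc} is a set $\{[u(t)]:0\leq t\leq1\}$, with $u:[0,1]\to\C^{n+1}\setminus\{0\}$ polynomial, on which no non-zero Hermitian form vanishes identically.

\begin{lemma}\label{l:negl}
If $\alpha\subset Eq(\Gamma)$ is a finite set or a generic arc, then
\[
H(\Gamma,P\cup\alpha)=H(\Gamma,P)\cup\Gamma\alpha .
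\]
\end{lemma}
\begin{proof}
One inclusion is immediate. Let $p\notin H(\Gamma,P)\cup\Gamma\alpha$. The clear hyperplanes through $p$ form a non-empty open subset of $\HH_p$. By (\ref{e:closure}) and Baire's theorem, it suffices to show that for each $g\in\Gamma$ the hyperplanes meeting $g\alpha$ form a nowhere dense subset of $\HH_p$.

Suppose first that $G\neq SU(1,2)$. For $q\neq p$ the set $\HH_p\cap\HH_q$ has real codimension at least $2$ in $\HH_p$. Indeed, it is a copy of $\P^{n-2}$ for $SL(n+1,\C)$, and it is empty, a point or a $(2n-5)$-sphere for $SU(1,n)$. The union of these sets over $q\in g\alpha$ is therefore semi-algebraic of positive codimension.

If $G=SU(1,2)$, then $\HH_p$ is a circle. The union of its lines is the zero set of the non-zero Hermitian form $\langle z,z\rangle\langle p,p\rangle-|\langle z,p\rangle|^2$. This set contains only finitely many points of $g\alpha$, and each of them lies on a single line through $p$.
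\end{proof}

Fix an $F_\infty$-set $X$ as in Theorem \ref{t:main3}. If $G=SU(1,n)$, we assume that $X$ has a fixed point and call it $\xi_0$. If $G=SL(n+1,\C)$, we let $\xi_0$ be an extra symbol, fixed by $F_\infty$.

\begin{definition}\label{d:stage}
A \emph{stage} is a triple $(\Gamma,P,c)$ with the following properties.
\begin{enumerate}
\item[(S1)] $\Gamma$ is summable and has a chosen free basis $\gamma_1,\dots,\gamma_m$. It acts on $X\cup\{\xi_0\}$ through $\gamma_i\mapsto a_i$.
\item[(S2)] $P\subset Eq(\Gamma)$ is compact and non-empty, and $H=H(\Gamma,P)\neq\P^n$.
\item[(S3)] The \emph{labelling} $c:H\cap Eq(\Gamma)\to X\cup\{\xi_0\}$ is locally constant and equivariant, and $\{c\neq\xi_0\}=\Gamma C$ for a compact set $C\subset M\cap Eq(\Gamma)$.
\item[(S4)] If $G=SL(n+1,\C)$, then $H=\Gamma C\cup A(\Gamma)$, and there is a compact set $F$ with $\Gamma F=\P^n\setminus A(\Gamma)$.
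\end{enumerate}
A stage $(\Gamma',P',c')$ \emph{extends} $(\Gamma,P,c)$ if the basis of $\Gamma'$ begins with that of $\Gamma$, $P\subset P'$, and $c'=c$ on $H\cap Eq(\Gamma')$.
\end{definition}

By (S4), the labelling takes values in $X$ for both choices of $G$.

\begin{lemma}\label{l:canal}
Let $(\Gamma,P,c)$ be a stage, let $\xi\in X$, and let $B,B'$ be non-empty open sets.
\begin{enumerate}
\item If $B\not\subset H$, there is an extension $(\Gamma,P\cup\alpha,c')$ where $\alpha$ is a point of $B$ with label $\xi$.
\item If $B\cup B'\subset H$ and $c=\xi$ on $B\cup B'$, there is an extension $(\Gamma,P\cup\alpha,c')$ where $\alpha$ is a generic arc from $B$ to $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the open set obtained from $Eq(\Gamma)$ by removing the points of $H$ whose label is not $\xi$. We first find $\alpha\subset D$ with $g\alpha\cap\alpha=\emptyset$ for all $g\neq1$. For (1), any point of $(B\cap Eq(\Gamma))\setminus H$ will do.

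For (2), we claim that $D$ is connected. It contains the connected set $Eq(\Gamma)\setminus H$. Given $p\in D\cap H$, take a path in $Eq(\Gamma)$ from $p$ to a point outside $H$. The label is constant on the maximal initial segment contained in $H$, so this segment lies in $D$. As $D$ is open, a slightly longer segment lies in $D$ and reaches $Eq(\Gamma)\setminus H$. This proves the claim.

Choose a smooth path in $D$ from $B$ to $B'$ which passes through a finite set on which no non-zero Hermitian form vanishes. Since $Eq(\Gamma)/\Gamma$ is a manifold of dimension at least $4$, a small perturbation makes the projection of the path an embedding. The path is then disjoint from its non-trivial translates. This disjointness, containment in $D$, the conditions on the endpoints and the condition on Hermitian forms all persist under small uniform perturbations. So polynomial approximation gives $\alpha$.

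In both cases the new hull is $H\cup\Gamma\alpha$ by Lemma \ref{l:negl}, and it is not $\P^n$. Extend $c$ by the value $g\xi$ on $g\alpha$. The sets $H\cap Eq(\Gamma)$ and $g\alpha$ form a locally finite family of closed subsets of $Eq(\Gamma)$, and the labels agree on overlaps. Hence the extension $c'$ is locally constant. If $\xi\neq\xi_0$, then $D\subset M$, and (S3) and (S4) hold with $C\cup\alpha$ in place of $C$. If $\xi=\xi_0$, we keep $C$.
\end{proof}

The next proposition is the main step. It makes the limit set enter any prescribed open set outside the hull, while keeping the labels apart.

\begin{proposition}\label{p:gen}
Let $(\Gamma,P,c)$ be a stage and let $B\not\subset H$ be open. There is an extension $(\Gamma',P',c')$ with $\Gamma'=\Gamma*\langle\gamma\rangle$ such that:
\begin{enumerate}
\item $P\subset\Int P'$, and $wP\cap P=\emptyset$ for all $w\in\Gamma'\setminus\Gamma$;
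\item $B$ contains a fixed point of $\gamma$ which lies on a hyperplane of $K(\Gamma')$;
\item every element of $\Gamma'$ which is not conjugate into $\Gamma$ is loxodromic;
\item if $\Gamma$ is not Zariski dense in $G$, the Zariski closure of $\Gamma'$ has larger dimension than that of $\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
We shall take $\gamma=h\operatorname{diag}(\lambda,1,\dots,1,\lambda^{-1})h^{-1}$ with $h\in G$ and $\lambda>1$. The number $\lambda$ is chosen last. Put
\[
p_+=[he_0],\quad p_-=[he_n],\quad f_+(v)=(h^{-1}v)_n,\quad f_-(v)=(h^{-1}v)_0 .
\]
The hyperplanes $\ell_\pm=Ker(f_\pm)$ are admissible, and $p_\pm\in\ell_\pm$. The function $\varphi=f_+/f_-$ satisfies $\varphi(p_+)=0$, $\varphi(p_-)=\infty$ and $\varphi\circ\gamma=\lambda^{-2}\varphi$.

\medskip
\emph{Step 1. The choice of $h$.}
A point of $B\setminus H$ lies on two distinct clear hyperplanes. So the elements $h$ for which $\ell_\pm$ are clear and $\ell_+\cap\ell_-$ meets $B$ form a non-empty open subset of $G$. Any such $h$ gives (2). By Baire's theorem we can require three more conditions.

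First, $p_\pm\in Eq(\Gamma)$. For $SL(n+1,\C)$ this condition is open and dense. For $SU(1,n)$ it is automatic, since $\ell_\pm$ is the only admissible hyperplane through $p_\pm$ and a clear hyperplane is not in $K(\Gamma)$.

Second, $gp_\pm\notin\ell_+\cup\ell_-$ for all $g\in\Gamma\setminus\{1\}$. This says that the four corner entries of $h^{-1}gh$ are non-zero. If one of them vanished for all $h\in G$, it would vanish for all $h$ in the complex Zariski closure $SL(n+1,\C)$. Then $g$ would be scalar, which is impossible since $\Gamma$ is torsion free.

Third, if $\Gamma$ is not Zariski dense, then $h\operatorname{diag}(1,0,\dots,0,-1)h^{-1}$ is not in the Lie algebra of its Zariski closure. This condition is open and dense, because these matrices span the simple Lie algebra of $G$. It gives (4).

By Lemma \ref{l:small}(1), the set $\Gamma\ell_+\cup\Gamma\ell_-\cup(\P^n\setminus Eq(\Gamma))$ is closed. It misses $P$, and it misses $C$ because $C\subset H\cap M$. Fix a compact neighborhood $Q$ of $P\cup C$ disjoint from it.

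\medskip
\emph{Step 2. A neighborhood of $C$.}
Give $Eq(\Gamma)$ a complete $\Gamma$-invariant Riemannian metric, and let $O$ be the open $\delta$-neighborhood of $C$. Take $\delta$ so small that $\overline O\subset M\cap\Int Q$, and that $c(q)=c(p)$ whenever $p\in C$ and $q\in H\cap Eq(\Gamma)$ are at distance at most $3\delta$. Give each point of $\Gamma\overline O$ the label of any point of $\Gamma C$ at distance at most $\delta$ from it. This defines a locally constant equivariant map $\hat c$ on $\Gamma\overline O$. It omits the value $\xi_0$ and agrees with $c$ on $H\cap\Gamma\overline O$. In particular $H\cap\overline O\subset\Gamma C$, so the compact set
\[
Z_0=\overline O\setminus\Gamma O
\]
misses $H$. If $C$ is empty, so are $O$ and $Z_0$.

\medskip
\emph{Step 3. Neighborhoods of $p_\pm$ and of $P$.}
For $T\in Lim(\Gamma)$ and $[v]\in Eq(\Gamma)$ we have $f_\pm(Tv)\neq0$, because $\ell_\pm$ miss $A(\Gamma)$. By Step 1 and compactness, there are $\varepsilon>0$ and an open neighborhood $V_0$ of $\{p_+,p_-\}$ such that
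\begin{equation}\label{e:trans}
|f_\pm(gv)|\geq\varepsilon\|g\||v|\quad\text{if } g\in\Gamma,\ [v]\in Q,\ \text{ or if } g\in\Gamma\setminus\{1\},\ [v]\in V_0 .
\end{equation}
All these points $[gv]$ lie in the compact set
\[
R=\{[u]:|f_+(u)|\geq\varepsilon|u|\text{ and } |f_-(u)|\geq\varepsilon|u|\}.
\]
Choose $r>1$ with $1/r\leq|\varphi|\leq r$ on $R$. Shrink $V_0$ so that
\begin{equation}\label{e:v0}
\overline{V_0}\subset Eq(\Gamma)\setminus(\ell_+\cap\ell_-),\quad |\varphi|\notin[1/r,r]\text{ on }V_0,\quad V_0\cap M\cap H=\emptyset .
\end{equation}
The last condition can be met because every point of $M$ near $p_\pm$ lies on an admissible hyperplane near $\ell_\pm$, and such a hyperplane is clear. Since $\Gamma Q\subset R$, we have $\Gamma Q\cap\Gamma V_0=\emptyset$.

Put $Z=Z_0$ if $G=SU(1,n)$, and $Z=Z_0\cup\big(F\setminus\Gamma(V_0\cup O)\big)$ if $G=SL(n+1,\C)$. This compact set misses $H\cup\Gamma\{p_+,p_-\}$, which by Lemma \ref{l:negl} is the hull of $P\cup\{p_+,p_-\}$. Also, $\ell_+$ misses $\overline{\Gamma Q}$. By Baire's theorem, some admissible $\ell_0$ near $\ell_+$ misses the closure of $\Gamma(Q\cup\{p_+,p_-\})$.

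Now apply Lemma \ref{l:hull}(1) and the equicontinuity of $\Gamma$. We obtain compact neighborhoods $P'\subset\Int Q$ of $P$ and $V\subset V_0$ of $\{p_+,p_-\}$ such that:
\begin{enumerate}
\item[(a)] each point of $Z$ lies on an admissible hyperplane missing $\overline{\Gamma(P'\cup V)}$;
\item[(b)] $\ell_0$ misses $\overline{\Gamma(Q\cup V)}$.
\end{enumerate}

\medskip
\emph{Step 4. The choice of $\lambda$.}
For $k>0$ we have $\gamma^ku=\lambda^kf_-(u)he_0+O(|u|)$, uniformly in $k$ and $\lambda$, and there is a similar formula for $k<0$. So there is $\kappa\in(0,1)$ such that, for all large $\lambda$,
\[
[\gamma^ku]\in V\quad\text{and}\quad|\gamma^ku|\geq\kappa\lambda^{|k|}|u|\qquad([u]\in R,\ k\neq0).
\]
We may assume also that $|gv|\geq\kappa\|g\||v|$ in the situation of (\ref{e:trans}). Consider a reduced word
\[
w=g_0\gamma^{k_1}g_1\cdots\gamma^{k_s}g_s,\qquad s\geq1,\quad k_i\neq0,\quad g_i\in\Gamma,\quad g_1,\dots,g_{s-1}\neq1 .
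\]
Let $[v]\in Q$, or let $[v]\in V_0$ and $g_s\neq1$. Applying the letters one at a time gives
\begin{equation}\label{e:pp}
[wv]\in g_0\gamma^{k_1}R\subset g_0V,\qquad |wv|\geq\kappa^{2s+1}\lambda^{\sum|k_i|}\,|v|\prod\|g_i\| .
\end{equation}
On the other hand $\|\wedge^2\gamma^k\|=O(\lambda^{|k|})$. By (\ref{e:lip}) there is a constant $b$, independent of $\lambda$ and $w$, such that for any two such points $[v],[v']$,
\begin{equation}\label{e:contr}
\max\{\rho(w),\ d([wv],[wv'])\}\leq b^s\lambda^{-\sum|k_i|}\prod\rho(g_i).
\end{equation}
Put $\sigma=\sum_{g\in\Gamma}\rho(g)\geq1$, and fix a large $\lambda>\max\{r,\kappa^{-2},1+2b\sigma\}$.

By (\ref{e:pp}), $wQ\subset\Gamma V$ is disjoint from $\Gamma Q$. Hence $\Gamma'=\langle\Gamma,\gamma\rangle$ is the free product, and (1) holds. By (\ref{e:contr}),
\[
\sum_{w\in\Gamma'\setminus\Gamma}\rho(w)\leq\sum_{s\geq1}\Big(\frac{2b}{\lambda-1}\Big)^s\sigma^{s+1}<\infty,
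\]
so $\Gamma'$ is summable. If $w$ is cyclically reduced, (\ref{e:pp}) shows that $\|w^j\|$ grows exponentially in $j$. This gives (3).

We have $\Gamma'Q\subset\Gamma(Q\cup V)$. By (b), all hyperplanes near $\ell_0$ miss this set, so $\Int Q\subset Eq(\Gamma')$ by Lemma \ref{l:montel}. Moreover $\ell_0$ is clear for $(\Gamma',P')$. Thus (S1) and (S2) hold. Put $H'=H(\Gamma',P')$. Since $\Gamma'P'\subset\Gamma(P'\cup V)$ and $Z\subset M$, condition (a) gives
\begin{equation}\label{e:fence}
H'\cap Z=\emptyset .
\end{equation}

\medskip
\emph{Step 5. The new labelling.}
The sets $w\Gamma\overline O$, for $w\Gamma\in\Gamma'/\Gamma$, are pairwise disjoint. The $\Gamma'$-translates of $\overline O$ form a locally finite family in $Eq(\Gamma')$. So $\hat c$ extends to a locally constant $\Gamma'$-equivariant map on $\Gamma'\overline O$. By (\ref{e:fence}) we have $H'\cap\Gamma'\overline O=H'\cap\Gamma'O$, and hence this set is open and closed in $H'\cap Eq(\Gamma')$. Let $c'=\hat c$ on it, and $c'=\xi_0$ on the rest of $H'\cap Eq(\Gamma')$. Then (S3) holds with $C'=H'\cap\overline O$.

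For $w\notin\Gamma$ the set $w\overline O\subset\Gamma V_0\cap M$ misses $H$, by (\ref{e:v0}). So a point of $H\cap Eq(\Gamma')$ lies either in $\Gamma\overline O$, where $c'=\hat c=c$, or outside $\Gamma'\overline O$, where $c'=\xi_0=c$. Thus $c'$ extends $c$. This finishes the proof for $SU(1,n)$.

\medskip
\emph{Step 6. Condition} (S4). Let $G=SL(n+1,\C)$.

\emph{Claim.} Let $U\subset V_0$, and let $S$ be a $\Gamma'$-invariant set disjoint from $A(\Gamma')$. Suppose that no $\langle\gamma\rangle$-orbit in $S$ is contained in $U$. Then every $\Gamma'$-orbit in $S$ meets $F\setminus\Gamma U$.

Since $S\subset\Gamma F$, an orbit violating the claim lies in $\Gamma U$. Take a point $q_0\in U$ of this orbit. Some $\gamma^{-k_1}q_0$ is outside $U$, so $q_0=\gamma^{k_1}g_1q_1$ with $k_1\neq0$, $g_1\in\Gamma\setminus\{1\}$ and $q_1\in U$. Repeating this, we get $q_0=w_sq_s$ with $q_s\in U$ and $w_s=\gamma^{k_1}g_1\cdots\gamma^{k_s}g_s$, where all $g_i\neq1$. By (\ref{e:contr}), $d(q_0,w_sp_+)\leq(b/\lambda)^s\to0$. As $p_+\in A(\Gamma')$, we get $q_0\in A(\Gamma')$, a contradiction. The claim follows.

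We apply the claim twice. Note that the $\langle\gamma\rangle$-orbit of a point of $(\ell_+\cup\ell_-)\setminus\{p_+,p_-\}$ has a point of $\ell_+\cap\ell_-$ in its closure, so it is not contained in $V_0$. Therefore the hypothesis of the claim needs to be checked only where $0<|\varphi|<\infty$.

First take $S=\P^n\setminus A(\Gamma')$ and $U=\{p\in V_0:|\varphi(p)|\notin[1/\lambda,\lambda]\}$. The hypothesis holds because $\varphi\circ\gamma=\lambda^{-2}\varphi$. So the compact set $F'=F\setminus\Gamma U$ meets every orbit in $S$. The compact set $J=\{p_+,p_-\}\cup\bigcup_{k\neq0}\gamma^kR$ lies in $U$, because $\lambda>r$. By (\ref{e:closure}) and (\ref{e:pp}) we have $A(\Gamma')\subset A(\Gamma)\cup\Gamma J$. Hence $F'$ misses $A(\Gamma')$, and $\Gamma'F'=\P^n\setminus A(\Gamma')$.

Next take $S=H'\setminus A(\Gamma')$ and $U=V_0$. Let $p\in S$ with $0<|\varphi(p)|<\infty$. The hyperplane $f_+=\varphi(p)f_-$ contains $p$, so it meets
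\[
\overline{\Gamma'P'}\subset\{p_+,p_-\}\cup\bigcup_{k\in\Z}\gamma^kR .
\]
It does not contain $p_\pm$, so it meets some $\gamma^kR$. Then $|\varphi(\gamma^{-k}p)|\in[1/r,r]$, and $\gamma^{-k}p\notin V_0$. By the claim, every orbit in $S$ meets $F\setminus\Gamma V_0$. By (\ref{e:fence}) it does so inside $\Gamma O$. Hence $H'=\Gamma'C'\cup A(\Gamma')$.
\end{proof}

\section{The Limit Set}\label{s:limit}

\begin{proof}[Proof of Theorem \ref{t:main3}]
If $\Gamma\subset PU(1,n)$, the open ball lies in $Eq(\Gamma)$, and the component containing it is invariant. So the fixed point is necessary. We now construct $\Gamma$ for both choices of $G$.

Let $\Gamma_0$ be trivial and let $P_0$ be a closed ball which misses some admissible hyperplane. Let $c_0$ be constant, with value $\xi_0$ if $G=SU(1,n)$ and any value in $X$ otherwise. This is a stage. Fix a countable base $\mathcal B$ of open balls of $\P^n$, and a sequence in $\mathcal B\times\mathcal B\times X$ in which every triple appears infinitely often. If $(B,B',\xi)$ is its $j$-th term, we obtain $(\Gamma_j,P_j,c_j)$ from the previous stage by the following operations, in which $H$ always denotes the current hull.
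\begin{enumerate}
\item[(i)] If $B\not\subset H$, add a point of $B$ with label $\xi$, by Lemma \ref{l:canal}(1).
\item[(ii)] If $B\cup B'\subset H$ and both balls have label $\xi$, add an arc from $B$ to $B'$, by Lemma \ref{l:canal}(2).
\item[(iii)] Add a generator $\gamma_j$ by Proposition \ref{p:gen}, applied to $B$ if $B\not\subset H$ and to $\P^n$ otherwise.
\end{enumerate}
Put $H_j=H(\Gamma_j,P_j)$ and
\[
\Gamma=\bigcup_j\Gamma_j,\qquad\Omega=\bigcup_j\Int H_j,\qquad\Lambda=\P^n\setminus\Omega .
\]
Both unions are increasing, so $\Omega$ is $\Gamma$-invariant. It contains every $P_j$, since $P_j\subset\Int P_{j+1}$.

The group $\Gamma$ is free on $\gamma_1,\gamma_2,\dots$. It is purely loxodromic and Zariski dense, by parts (3) and (4) of Proposition \ref{p:gen}. By part (1), $gP_0\cap P_0=\emptyset$ for $g\neq1$, so $\Gamma$ is discrete. Being torsion free, it embeds in $PSL(n+1,\C)$.

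For $i\geq j$, Lemma \ref{l:hull}(2) gives $\Int H_i\subset Eq(\Gamma_i)\subset Eq(\Gamma_j)$. Thus all hyperplanes of $\bigcup_jK(\Gamma_j)$ miss $\Omega$. Conversely, a ball $B\in\mathcal B$ which meets $\Lambda$ is never contained in a hull. By (iii), it contains a fixed point of some $\gamma_j$ lying on a hyperplane of $K(\Gamma_j)$. It follows that $\Lambda$ is the union of the hyperplanes in the closure of $\bigcup_jK(\Gamma_j)$, and that $\Lambda\subset L_0$.

Since $\Gamma$ is irreducible, the hyperplanes missing $\Omega$ have no common point. By Lemma \ref{l:montel} and Theorem \ref{t:eq}, $\Omega\subset Eq(\Gamma)\subset\Omega(\Gamma)$. Any invariant open set with a properly discontinuous action misses $L_0$, and so lies in $\Omega$. Hence $\Omega=Eq(\Gamma)=\Omega(\Gamma)$, and (1) is proved.

The maps $c_j$ are compatible on the sets $\Int H_j$. They define a locally constant equivariant map $c:\Omega\to X$. Put $\Omega_\xi=c^{-1}(\xi)$. By (i), every ball of $\mathcal B$ which meets $\Lambda$ also meets $\Omega_\xi$. As $\Lambda\neq\emptyset$, the set $\Omega_\xi$ is non-empty, and its boundary is $\Lambda$.

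It remains to see that $\Omega_\xi$ is connected. Any two of its points lie in balls $B,B'\in\mathcal B$ contained in some $H_j$, and both balls have label $\xi$. The triple $(B,B',\xi)$ appears at a later step, where (ii) joins $B$ to $B'$ by an arc contained in $\Omega$. So the sets $\Omega_\xi$ are the components of $\Omega$. This proves (2) and (3).
\end{proof}

Theorem \ref{t:main1} is the case of the trivial action on a set with $k$ elements.

\section{Counting Components in the Plane}\label{s:count}

In this section $\Gamma\subset PSL(3,\C)$ is discrete and strongly irreducible. An element is \emph{strongly loxodromic} if in some basis it is $\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ with $|\lambda_1|>|\lambda_2|>|\lambda_3|$. Its attracting point is $[1:0:0]$, its attracting line is $z_3=0$, and its repelling line is $z_1=0$.

\begin{lemma}\label{l:five}
The identity component of the Zariski closure of $\Gamma$ is conjugate to one of the five groups of Theorem \ref{t:main2}, and $\Gamma$ contains a strongly loxodromic element.
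\end{lemma}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the Zariski closure. The complex subalgebra $\mathfrak s=\mathfrak g+i\mathfrak g$ of $\mathfrak{sl}(3,\C)$ is irreducible, so it is $\mathfrak{sl}(3,\C)$ or a conjugate of $\mathfrak{so}(3,\C)$. As $\mathfrak g\cap i\mathfrak g$ is an ideal of $\mathfrak s$, either $\mathfrak g=\mathfrak s$ or $\mathfrak g$ is a real form of $\mathfrak s$. Compact forms are excluded because $\Gamma$ is infinite and discrete. A Zariski dense subgroup of a real semisimple group contains an $\R$-regular element \cite{bl}, and in each of the five groups such elements are strongly loxodromic.
\end{proof}

Let $\mathcal K$ be the closure of the set of attracting lines of the strongly loxodromic elements of $\Gamma$. The next description is known, see \cite{bcn1, bgn}. We include the short proof.

\begin{lemma}\label{l:lines}
Every non-empty closed set of lines which is invariant under a finite index subgroup of $\Gamma$ contains $\mathcal K$. Moreover, $\Lambda(\Gamma)=\bigcup_{\ell\in\mathcal K}\ell$.
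\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma$ be strongly loxodromic, written as above. By strong irreducibility, the given set contains a line which avoids $[0:0:1]$. The iterates of this line converge to the attracting line of $\gamma$. This proves the first assertion.

By Lemma \ref{l:montel}, the complement of $\bigcup_{\ell\in\mathcal K}\ell$ lies in $\Omega(\Gamma)$. For $a,b\in\C$, the points $p_m=[a(\lambda_2/\lambda_1)^m:1:b]$ tend to $[0:1:b]$, while $\gamma^mp_m$ tends to $[a:1:0]$. So $\Omega(\Gamma)$ cannot meet both the attracting and the repelling line of $\gamma$. The lines missing $\Omega(\Gamma)$ thus form a non-empty closed invariant set, and this set contains $\mathcal K$.
\end{proof}

For the groups in the next proposition, compare \cite{cl, cps}.

\begin{proposition}\label{p:ver}
Suppose that $\Gamma\subset SO(3,\C)\cong PSL(2,\C)$, and let $m$ be the number of components of its discontinuity region $D\subset\P^1$. Then $N(\Gamma)=m(m+1)/2$.
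\end{proposition}
\begin{proof}
Identify $\P^2$ with the set of unordered pairs of points of $\P^1$. The attracting line of a loxodromic element consists of the pairs containing its attracting fixed point. By Lemma \ref{l:lines}, $\Omega(\Gamma)$ is the set of pairs of points of $D$. Its components correspond to unordered pairs of components of $D$, with repetition allowed.
\end{proof}

\begin{lemma}\label{l:real}
Suppose that $\Gamma\subset PSL(3,\R)$, so that $\mathcal K$ lies in the dual real projective plane $\Pi$. Let $\widetilde{\mathcal K}$ be its preimage in the double cover $S^2$ of $\Pi$. Then $N(\Gamma)$ is the number of components of $S^2\setminus\widetilde{\mathcal K}$.
\end{lemma}
\begin{proof}
The real points have real codimension two in $\P^2$, so deleting them from $\Omega(\Gamma)$ does not change the number of components. A non-real point $[u+iv]$ lies on exactly one real line, the one spanned by $u$ and $v$. The map $[u+iv]\mapsto u\times v/|u\times v|$ is a fibration of the set of non-real points over $S^2$, with discs as fibers. By Lemma \ref{l:lines}, the non-real part of $\Omega(\Gamma)$ is the preimage of $S^2\setminus\widetilde{\mathcal K}$.
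\end{proof}

\begin{proposition}\label{p:real}
If $\Gamma$ is Zariski dense in $PSL(3,\R)$ and $N(\Gamma)$ is finite, then $N(\Gamma)\leq3$. Equality holds if and only if $\mathcal K$ is the boundary of a bounded convex domain in an affine chart of $\Pi$.
\end{proposition}
\begin{proof}
We work in $\Pi$, where $\Gamma$ again acts as a Zariski dense group and $\mathcal K$ is the closure of the set of attracting points. After passing to a finite index subgroup, every component of $\Pi\setminus\mathcal K$ is invariant. Let $\mathcal L$ be the closure of the set of attracting lines in $\Pi$, and let $E$ be the union of the lines of $\mathcal L$. Then $\mathcal K\subset E$.

\emph{Case 1. Some component $U$ misses $E$.} Take a line of $\mathcal L$ as the line at infinity. The component of $\Pi\setminus E$ containing $U$ is an intersection of half-planes, so it is convex. It misses $\mathcal K$, so it equals $U$. As $\mathcal L$ contains three non-concurrent lines, $U$ lies in a triangle, and is bounded in a suitable chart. The boundary of $U$ is a non-empty closed invariant subset of $\mathcal K$, hence equals $\mathcal K$ by Lemma \ref{l:lines}. The preimage of such a convex curve in $S^2$ consists of two disjoint Jordan curves, so $N(\Gamma)=3$.

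\emph{Case 2. Every component meets $E$.} Let $U$ and $U'$ be components. The lines missing $U$ form a closed invariant set which does not contain $\mathcal L$. By Lemma \ref{l:lines}, applied to the dual action, this set is empty. The same holds for $U'$.

Fix a strongly loxodromic $\gamma$, diagonal as above in coordinates of $\Pi$, with attracting point $p$ and attracting line $\ell$. Since $U$ meets the repelling line, it contains a segment $I=\{[t:1:b]:|t|\leq\varepsilon\}$. Likewise $U'$ contains a segment $I'$ of this form. We have
\[
\gamma^mI=\{[t:1:b(\lambda_3/\lambda_2)^m]:|t|\leq\varepsilon|\lambda_1/\lambda_2|^m\},
\]
so the segments $\gamma^mI$ and $\gamma^mI'$ approximate arbitrarily large compact segments of $\ell\setminus\{p\}$. By Zariski density there is $g\in\Gamma$ with $gp\notin\ell$ and $p\notin g\ell$. The lines $\ell$ and $g\ell$ cross at a point different from $p$ and $gp$. Hence $\gamma^mI\subset U$ meets $g\gamma^mI'\subset U'$ for large $m$, and $U=U'$. So $\Pi\setminus\mathcal K$ has at most one component, and $N(\Gamma)\leq2$.
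\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
By Lemma \ref{l:lines}, passing to a finite index subgroup does not change $\Omega(\Gamma)$. By Lemma \ref{l:five} we may then assume that $\Gamma$ is a Zariski dense subgroup of one of the five groups. In Proposition \ref{p:ver} we have $m\in\{0,1,2,\infty\}$, and $m\in\{1,2\}$ for Fuchsian groups. This gives the restrictions in the first two columns. Proposition \ref{p:real} gives the third, and subgroups of $PU(1,2)$ have $N(\Gamma)\geq1$. All positive values in the last two columns occur by Theorem \ref{t:main3}. The remaining values are realized in the next section.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Groups With No Components}
Every line defined over $\mathbb Q$ is fixed pointwise by a transvection in $PSL(3,\Z)$, and the union of these lines is dense in $\P^2$. So $N(\Gamma)=0$ for the lattices $PSL(3,\Z)\subset PSL(3,\R)$ and $PSL(3,\Z[i])\subset PSL(3,\C)$. By Proposition \ref{p:ver}, the same holds for lattices in $SO(3,\C)$.

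\subsection{Groups With One Component}
Take a Zariski dense Schottky subgroup of $SO_+(1,2)$, $SO(3,\C)$ or $PSL(3,\R)$. Then $\mathcal K$ is a Cantor set, and a Cantor set does not separate a sphere. So $N(\Gamma)=1$ by Proposition \ref{p:ver} or Lemma \ref{l:real}.

\subsection{Groups With Two Components}
Embed a cocompact Fuchsian surface group in $SL(2,\R)\subset SL(3,\R)$. Its small deformations are discrete, and their limit curves are non-contractible Jordan curves \cite{bar}. In large genus there are Zariski dense deformations arbitrarily close to the original group \cite{kp}. For them $\widetilde{\mathcal K}$ is a single Jordan curve, so $N(\Gamma)=2$.

\subsection{Groups With Three Components}
Lattices in $SO_+(1,2)$ have three components \cite{cps}. So do the quasi-Fuchsian closed surface groups in $SO(3,\C)$, which are Zariski dense unless they are Fuchsian. In $PSL(3,\R)$, take a Zariski dense holonomy group of a convex projective structure on a closed surface \cite{gol, kp}. Then $\mathcal K$ bounds the dual convex domain, and $N(\Gamma)=3$.

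\subsection{Groups With Any Number of Components and Connected Quotient}
Apply Theorem \ref{t:main3} to a transitive action on $k$ points. Then $\Omega(\Gamma)$ has $k$ components and $\Omega(\Gamma)/\Gamma$ is a connected manifold. The permutation group induced on the components can be any transitive subgroup of the symmetric group. For $n=2$, the components are complete Kobayashi hyperbolic Stein domains by \cite[Theorem 3]{bcns}, since $\Lambda(\Gamma)$ contains four lines in general position.

\subsection{Groups With Only Wandering Components}
Apply Theorem \ref{t:main3} to the action of $F_\infty$ on itself. Every component then has trivial stabilizer. A single component is a fundamental set for the action on $\Omega(\Gamma)$, and its boundary is the whole limit set.

\begin{thebibliography}{99}

\bibitem{acc} R. Accola, \emph{Invariant domains for Kleinian groups}, Amer. J. Math. \textbf{88} (1966).

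\bibitem{aps} M. Andersson, M. Passare, R. Sigurdsson, \emph{Complex Convexity and Analytic Functionals}, Birkh\"auser, 2004.

\bibitem{bar} T. Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. \textbf{14} (2010).

\bibitem{bcn1} W. Barrera, A. Cano, J. P. Navarrete, \emph{The limit set of discrete subgroups of $PSL(3,\C)$}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011).

\bibitem{bcn2} W. Barrera, A. Cano, J. P. Navarrete, \emph{Subgroups of $PSL(3,\C)$ with four lines in general position in its limit set}, Conform. Geom. Dyn. \textbf{15} (2011).

\bibitem{bcn3} W. Barrera, A. Cano, J. P. Navarrete, \emph{On the number of lines in the limit set for discrete subgroups of $PSL(3,\C)$}, Pacific J. Math. \textbf{281} (2016); arXiv:1003.0708.

\bibitem{bcns} W. Barrera, A. Cano, J. P. Navarrete, J. Seade, \emph{Asymptotic flag geometry of complex Kleinian groups in $\P^2$}, arXiv:2608.22641.

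\bibitem{bgn} W. Barrera, A. Gonz\'alez-Urquiza, J. P. Navarrete, \emph{Duality of the Kulkarni limit set for subgroups of $PSL(3,\C)$}, Bull. Braz. Math. Soc. \textbf{49} (2018).

\bibitem{bmn} W. Barrera, E. Montiel, J. P. Navarrete, \emph{Action of $\R$-Fuchsian groups on $\P^n$}, arXiv:2305.00153.

\bibitem{ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem{bl} Y. Benoist, F. Labourie, \emph{Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables}, Invent. Math. \textbf{111} (1993).

\bibitem{cl} A. Cano, L. Loeza, \emph{Two-dimensional Veronese groups with an invariant ball}, Internat. J. Math. \textbf{28} (2017).

\bibitem{clu} A. Cano, L. Loeza, A. Ucan-Puc, \emph{Projective cyclic groups in higher dimensions}, Linear Algebra Appl. \textbf{531} (2017).

\bibitem{cps} A. Cano, J. R. Parker, J. Seade, \emph{Action of $\R$-Fuchsian groups on $\C\mathbb P^2$}, Asian J. Math. \textbf{20} (2016).

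\bibitem{gol} W. Goldman, \emph{Convex real projective structures on compact surfaces}, J. Differential Geom. \textbf{31} (1990).

\bibitem{hw} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{kp} I. Kim, P. Pansu, \emph{Flexibility of surface groups in classical simple Lie groups}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem{kul} R. S. Kulkarni, \emph{Groups with domains of discontinuity}, Math. Ann. \textbf{237} (1978).

\bibitem{mrw} D. Mart\'{\i}-Pete, L. Rempe, J. Waterman, \emph{Eremenko's conjecture, wandering Lakes of Wada, and maverick points}, arXiv:2108.10256.

\bibitem{mas} B. Maskit, \emph{Kleinian Groups}, Springer, 1988.

\bibitem{tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972).

\bibitem{yon} K. Yoneyama, \emph{Theory of continuous set of points}, T\^ohoku Math. J. \textbf{12} (1917).

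\end{thebibliography}

\end{document}
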